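\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{prob}[prop]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\var}{\operatorname{Var}}

\begin{document}

\begin{center}
{\Large\bf Gaussian fluctuations on the Poisson space:\\ contractions, cumulants and infinite chaotic expansions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}: We prove that every centered Poisson functional $F$ with unit variance and nonnegative Wiener-It\^o kernels is within Wasserstein distance $\sqrt{E[F^4]-3}$ of the standard Gaussian law. The chaotic expansion may be infinite, and no regularity is assumed. This removes all restrictions on the number and on the orders of the chaoses from the fourth moment theorem of Lachi\`eze-Rey and Peccati. When $F$ is increasing, a bound of the same order holds in the Kolmogorov distance. If fourth powers are uniformly integrable, the vanishing of a single series of contractions is necessary and sufficient for a central limit theorem. We then show that neither the sign condition nor the uniform integrability can be dropped. In particular, every centered law with unit variance is a limit of normalized functionals with nonnegative kernels.}

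\section{Introduction}

The subject of this paper is the normal approximation of Poisson functionals whose chaotic expansion has nonnegative kernels and arbitrary length. Our starting point is Theorem 3.12 of Lachi\`eze-Rey and Peccati \cite{LRP}. It deals with normalized sequences $F_n=\sum_{i=1}^kI_{q_i}(f_i^{(n)})$, where $k$ and $q_1,\dots,q_k$ are fixed and the kernels are nonnegative and satisfy some integrability conditions. It states that $E[F_n^4]\to3$ implies a central limit theorem (CLT). If the $F_n^4$ are uniformly integrable, both properties are equivalent to the vanishing of finitely many contractions. The constants in \cite{LRP} depend on $q_1,\dots,q_k$, so the result does not cover infinite expansions or orders that grow with $n$.

\medskip

We obtain the following results, where $N\sim\NN(0,1)$.

\begin{itemize}
\item[--] Theorem \ref{t:general} bounds the distance to $N$ of an arbitrary normalized functional by one series of contractions, with an absolute constant.

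\item[--] Theorem \ref{t:main}, our main result, states that
\begin{equation}\label{e:headline}
d_W(F,N)\le\sqrt{E[F^4]-3}
\end{equation}
for {\it every} centered $F$ with unit variance and nonnegative kernels. The exponent is optimal, and the constant is optimal up to a factor of at most $4$. The theorem also extends the necessary and sufficient conditions of \cite{LRP} to this class, and gives a Kolmogorov bound for increasing functionals.

\item[--] One may hope to remove the uniform integrability as well, by a truncation in the spirit of the Lindeberg-Feller theorem. Theorem \ref{t:dense} shows that this is impossible: once the orders are unbounded, nonnegative kernels produce every centered limit law, and they produce CLTs that no $L^2$-perturbation brings under the contraction condition. Proposition \ref{p:sign} shows that the sign condition is needed already for the first two chaoses, however many moments are prescribed.
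\end{itemize}

Fourth moment theorems go back to Nualart and Peccati \cite{NP}. On a {\it single} Poisson chaos they hold without any sign condition. This is due to D\"obler and Peccati \cite{DP}; the bounds under the sole assumption of a finite fourth moment are due to D\"obler, Vidotto and Zheng \cite{DVZ} (Wasserstein distance) and to Zheng \cite{Zheng} (Kolmogorov distance). Their constants are bounded in the order, but the proofs use that $F$ is an eigenfunction of the Ornstein-Uhlenbeck generator $L$. For {\it finite} sums of chaoses, Kolmogorov and functional versions were obtained by Schulte \cite{Schulte}, Eichelsbacher and Th\"ale \cite{ET} and Bourguin, Campese and Dang \cite{BCD}. On the Gaussian space, Basse-O'Connor, Kramer-Bang and Svendsen \cite{BKS} treat two chaoses of different parities, as well as infinite expansions with independent terms and $\sup_n\|LF_n\|_2<\infty$. Second order Poincar\'e inequalities \cite{LPS,Tr} do apply to infinite expansions, but they involve moments of difference operators instead of the fourth cumulant. We know of no earlier fourth moment bound for infinite expansions with dependent terms.

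The Malliavin-Stein bound of \cite{PSTU}, used in \cite{LRP}, is built on $-DL^{-1}F$. We use the Clark-Ocone integrand instead, as in Privault and Torrisi \cite{PrTo}; see also Trauthwein \cite{Tr}. The new observation is that, after a suitable conditioning, each error term is a sum over the connected diagrams of $E[F^4]$ in which {\it every diagram has weight at most one}, whatever its size.

\subsection{Poisson measures}

Let $(Z,\mathscr Z)$ be a Borel space, $\mu$ a $\sigma$-finite measure without atoms, and $\eta$ a Poisson measure on $Z$ with control $\mu$. All functionals are measurable with respect to $\eta$. When we consider sequences, $(Z,\mathscr Z,\mu)$ may depend on $n$. A centered $F\in L^2(P)$ has a unique expansion
\begin{equation}\label{e:chaos}
F=\sum_{q\ge1}I_q(f_q),
\end{equation}
where $f_q\in L^2(\mu^q)$ is symmetric and $I_q$ is the multiple integral with respect to $\eta-\mu$. We say that $F$ is {\it normalized} if it is centered and $E[F^2]=1$. We write
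\[
d_W(X,Y)=\sup_{h\in{\rm Lip}(1)}|E[h(X)]-E[h(Y)]|,\qquad d_K(X,Y)=\sup_{a\in\R}|P(X\le a)-P(Y\le a)|.
\]

\begin{prob}\label{pb}
Let $F$ be normalized, with $f_q\ge0$ for all $q$. Does $E[F^4]-3$ control $d_W(F,N)$, uniformly over all such $F$? To what extent is the resulting condition necessary for a CLT?
\end{prob}

Section \ref{s:prep} fixes the notation and recalls some tools. Section \ref{s:normal} solves Problem \ref{pb}, and Section \ref{s:sharp} examines the assumptions.

\section{Preparation}\label{s:prep}

The standard facts used in this section can be found in \cite{Last,PT}.

\subsection{Multiple integrals and chaos}

It is convenient to merge all the kernels into one function of a finite set, as in \cite{Meyer}. Put $f(\{z_1,\dots,z_q\})=q!f_q(z_1,\dots,z_q)$, let $f(\emptyset)$ be the mean, and write $I(f)=f(\emptyset)+\sum_qI_q(f_q)$. Define a measure on the finite subsets of $Z$ by
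\[
\int\varphi(S)\,dS=\varphi(\emptyset)+\sum_{q\ge1}\frac1{q!}\int_{Z^q}\varphi(\{z_1,\dots,z_q\})\,d\mu^q .
\]
The isometry then reads $E[I(f)I(g)]=\int f(S)g(S)\,dS$. Counting ordered partitions gives, for $\varphi$ nonnegative or integrable,
\begin{equation}\label{e:split}
\int\sum_{S_1\sqcup\dots\sqcup S_m=S}\varphi(S_1,\dots,S_m)\,dS=\int\!\cdots\!\int\varphi(S_1,\dots,S_m)\,dS_1\cdots dS_m .
\end{equation}

We call $f$, and $I(f)$, {\it elementary} if $f$ is bounded and vanishes unless $|S|\le n$ and $S\subset C$, for some $n$ and some $C$ of finite measure. Elementary variables have moments of all orders. Fix sets $Z_n\uparrow Z$ of finite measure. The {\it truncations} of a kernel $f$ are
\begin{equation}\label{e:trunc}
f^{[n]}(S)=f(S)\,\1\{|S|\le n,\ S\subset Z_n,\ |f(S)|\le n\}.
\end{equation}
They are elementary, $|f^{[n]}|\uparrow|f|$, and $I(f^{[n]})\to I(f)$ in $L^2(P)$.

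\subsection{Contractions, multiplication formula and diagrams}

A {\it weight} is a measurable function $w(A_1,A_2,T,S)\in[0,1]$ of four finite sets. For kernels that are both nonnegative or both elementary, put
\[
(f*_wg)(U)=\sum_{A_1\sqcup A_2\sqcup T=U}\int w(A_1,A_2,T,S)\,f(A_1\cup T\cup S)\,g(A_2\cup T\cup S)\,dS ,
\]
and write $f*g$ when $w=1$. The terms with $|S|=l$ and $|T\cup S|=r$ are the contractions $f_p\star_r^lg_q$ of \cite{LRP}: $r$ variables are identified, and $l$ of them are integrated out. In this notation, the multiplication formula for elementary kernels is
\begin{equation}\label{e:product}
I(f)I(g)=I(f*g).
\end{equation}

A {\it diagram} is a family $\bS=(S_J)$ of finite sets, indexed by the eleven subsets $J\subset\{1,2,3,4\}$ with $|J|\ge2$. For almost every diagram these sets are disjoint. We put
\[
d\bS=\prod_JdS_J,\qquad S(i)=\bigcup_{J\ni i}S_J,\qquad\Pi_f(\bS)=\prod_{i=1}^4f(S(i)).
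\]
We write $i\sim j$ if $S(i)\cap S(j)\ne\emptyset$, and call $\bS$ {\it connected} if this graph on $\{1,2,3,4\}$ is connected. Let $U(\bS)$ be the union of the nine sets $S_J$ other than $S_{12}$ and $S_{34}$. Its points are those shared between the pairs $\{1,2\}$ and $\{3,4\}$. For a weight $w$ and $i\ne j$, put
\[
w_{ij}(\bS)=w\big(S(i)\setminus S(j),\ S(j)\setminus S(i),\ (S(i)\cap S(j))\setminus S_{ij},\ S_{ij}\big).
\]

\begin{lemma}\label{l:diagram}
If $f$ is nonnegative or elementary, and $\varphi\ge0$ is bounded, then
\[
\int\varphi(U)\,(f*_wf)(U)^2\,dU=\int\varphi(U(\bS))\,w_{12}(\bS)\,w_{34}(\bS)\,\Pi_f(\bS)\,d\bS .
\]
\end{lemma}

\begin{proof}
Expanding the square produces two partitions $U=A_1\sqcup A_2\sqcup T=A_3\sqcup A_4\sqcup T'$ and two integrated sets, which we call $S_{12}$ and $S_{34}$. A pair of such partitions is the same as a partition of $U$ into nine sets: $S_{13}=A_1\cap A_3$, $S_{134}=A_1\cap T'$, $S_{1234}=T\cap T'$, and so on. Now apply \eqref{e:split}.
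\end{proof}

\subsection{The Clark-Ocone formalism}\label{ss:CO}

Attach independent uniform times to the points of $\eta$. This gives a Poisson measure, still called $\eta$, on $X=Z\times[0,1]$ with control $\lambda=\mu\otimes dt$. A kernel on $Z$ is regarded as a kernel on $X$ that does not depend on the times. This changes neither the law of $I(f)$ nor the integrals of $\Pi_f$ and $\Pi_{|f|}$ over the classes of diagrams described above. Almost every nonempty finite set now has a unique {\it last} point.

For $x=(z,t)$, write $S\prec x$ if all the points of $S$ have times less than $t$, and let $\mathscr F_x$ be generated by the restriction of $\eta$ to $Z\times[0,t)$. Then $E[I(g)\,|\,\mathscr F_x]=I(g\1_{\{\cdot\prec x\}})$.

Let $D_xG=G(\eta+\delta_x)-G(\eta)$, and let ${\rm dom}\,D$ be the set of $G\in L^2(P)$ with $DG\in L^2(P\otimes\lambda)$. For $G=I(g)\in{\rm dom}\,D$ one has $D_xG=I(g_x)$, where $g_x(S)=g(S\cup\{x\})$. We call $G$ {\it increasing} if $DG\ge0$ almost everywhere.

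For a centered $F=I(f)\in L^2(P)$, the Clark-Ocone integrand (see \cite{LP}) is
\begin{equation}\label{e:u}
u_x=I\big(f_x\1_{\{\cdot\prec x\}}\big)=E[D_xF\,|\,\mathscr F_x].
\end{equation}
Singling out the last point of $S$ in $\int f(S)g(S)\,dS$ gives
\begin{equation}\label{e:cov}
\|u\|^2:=\int E[u_x^2]\,\lambda(dx)=E[F^2],\qquad E[FG]=\int E[u_xD_xG]\,\lambda(dx)\quad(G\in{\rm dom}\,D).
\end{equation}
The second equality in \eqref{e:u} is immediate for elementary $F$. It extends to $L^2(P)$ by approximation, since Mecke's formula gives $\int_CE|D_xG|\,\lambda(dx)\le(\|\eta(C)\|_2+\lambda(C))\|G\|_2$ when $\lambda(C)<\infty$. In particular, $u\ge0$ if $F$ is increasing.

\section{Normal approximations for infinite chaotic expansions}\label{s:normal}

\subsection{Framework}

\begin{defi}
Let $F=I(f)\in L^2(P)$ be centered. Let $c=|f|*_w|f|$ for the weight $w=\1\{T\cup S\neq\emptyset\}$. We define two elements of $[0,\infty]$ by
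\[
B(F)^2=\int_{U\ne\emptyset}c(U)^2\,dU,\qquad K(F)=\int_{\bS\ {\rm connected}}\Pi_{|f|}(\bS)\,d\bS .
\]
\end{defi}

In the notation of \cite{LRP}, with a tilde for symmetrization,
\[
B(F)^2=\sum_{n\ge1}n!\,\Bigg\|\sum_{\substack{p,q\ge r\ge1,\ 0\le l\le r\\ p+q-r-l=n}}r!\binom pr\binom qr\binom rl\,\widetilde{|f_p|\star_r^l|f_q|}\,\Bigg\|^2_{L^2(\mu^n)} .
\]
For fixed orders, $B(F)$ is thus comparable to the largest of these contraction norms. Both $B$ and $K$ increase with $|f|$. By Lemma \ref{l:diagram},
\begin{equation}\label{e:BK}
B(F)^2=\int\1\{1\sim2,\ 3\sim4,\ U(\bS)\ne\emptyset\}\,\Pi_{|f|}\,d\bS\ \le\ K(F),
\end{equation}
because the diagrams selected by the indicator are connected.

\subsection{A general bound}

\begin{thm}\label{t:general}
Let $F$ be normalized, with kernels of arbitrary signs. Then
\begin{equation}\label{e:dW}
d_W(F,N)\le\min\big\{1.3\,B(F),\ 0.97\sqrt{K(F)}\big\}.
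\end{equation}
If $F$ is also increasing, then
\begin{equation}\label{e:dK}
d_K(F,N)\le\min\big\{1.5\,B(F),\ 1.1\sqrt{K(F)}\big\}.
\end{equation}
\end{thm}

The proof rests on the next lemma. For elementary $F$, let $k_x=f_x*(f_x\1_{\{\cdot\prec x\}})$, so that $u_xD_xF=I(k_x)$ by \eqref{e:product}. Define
\[
\Gamma=\int u_xD_xF\,\lambda(dx),\qquad\Delta=I\Big(U\mapsto\sum_{x\in U}k_x(U\setminus\{x\})\Big),\qquad\Psi=\Gamma+\tfrac12\Delta .
\]
The variable $\Delta$ is the divergence of $uDF$. Indeed, by the isometry and \eqref{e:split},
\begin{equation}\label{e:div}
E[G\Delta]=\int E[D_xG\;u_xD_xF]\,\lambda(dx),\qquad G\in{\rm dom}\,D .
\end{equation}

\begin{lemma}\label{l:key}
Let $F$ be elementary and normalized, and write $B=B(F)$, $K=K(F)$. Then:
\begin{enumerate}
\item[\rm(a)] $E[\Psi]=1$ and $\var(\Psi)\le\min\{B^2,K/3\}$;
\item[\rm(b)] $E[\Delta]=0$ and $E[\Delta^2]\le B^2$;
\item[\rm(c)] if $v\in L^2(P\otimes\lambda)$ and $v_x$ is $\mathscr F_x$-measurable for a.e.\ $x$, then
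\[
\int E\big[|v_x|(D_xF)^2\big]\,\lambda(dx)\le B\,\|v\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
k_x(U)=\sum_{A_1\sqcup A_2\sqcup T=U}\int f(A_1\cup T\cup S\cup\{x\})\,f(A_2\cup T\cup S\cup\{x\})\,\1\{A_2\cup T\cup S\prec x\}\,dS .
\]
Integrating in $x$ incorporates $x$ into $S$, by \eqref{e:split}. Summing over $x\in U$ incorporates it into $T$. Hence $\Gamma=I(f*_{w'}f)$ and $\Delta=I(f*_{w''}f)$, where $w'$ (resp.\ $w''$) is the indicator that the last point of $A_2\cup T\cup S$ lies in $S$ (resp.\ in $T$). So $\Psi=I(f*_wf)$ with $w=w'+\frac12w''$.

Evaluating the kernels at $U=\emptyset$ gives $E[\Psi]=1$ and $E[\Delta]=0$. Both $w$ and $w''$ are at most $\1\{T\cup S\ne\emptyset\}$, so the corresponding kernels are bounded in absolute value by $c$. This proves (b) and $\var(\Psi)\le B^2$.

Next, Lemma \ref{l:diagram} gives $\var(\Psi)=\int\1\{U(\bS)\ne\emptyset\}\,w_{12}w_{34}\,\Pi_f\,d\bS$, and only connected diagrams contribute. Let $S_J$ be the set containing the last point of $S(j)$. For $i\neq j$, the weight $w_{ij}$ equals $1$ if $J=\{i,j\}$, equals $\frac12$ if $J\supsetneq\{i,j\}$, and vanishes otherwise. Therefore $\sum_{i\ne j}w_{ij}^2$ is $1$, $\frac12$ or $\frac34$, according as $|J|$ is $2$, $3$ or $4$. The measure $\1\{\bS\text{ connected}\}\Pi_{|f|}\,d\bS$ is invariant under permutations of $\{1,2,3,4\}$. Hence
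\[
\var(\Psi)\le\int_{\rm connected}\frac{w_{12}^2+w_{34}^2}2\,\Pi_{|f|}\,d\bS=\frac13\int_{\rm connected}\sum_{i\ne2}w_{i2}^2\,\Pi_{|f|}\,d\bS\le\frac K3 .
\]

For (c), put $\iota_x=E[(D_xF)^2\,|\,\mathscr F_x]=I((f_x*f_x)\1_{\{\cdot\prec x\}})$. By conditioning and the Cauchy-Schwarz inequality, it is enough to prove that $\int E[\iota_x^2]\,\lambda(dx)\le B^2$. By Lemma \ref{l:diagram},
\[
E[\iota_x^2]=\int\1\{U(\bS)\prec x\}\prod_{i=1}^4f(S(i)\cup\{x\})\,d\bS .
\]
Integrating in $x$ and incorporating $x$ into $S_{1234}$, we get
\[
\int E[\iota_x^2]\,\lambda(dx)=\int\1\{U(\bS)\ne\emptyset\text{ and its last point lies in }S_{1234}\}\,\Pi_f\,d\bS .
\]
This is at most $B^2$, by \eqref{e:BK}.
\end{proof}

\begin{rem}
The conditioning in (c) is essential. The quantity $\int E[(D_xF)^4]\,\lambda(dx)$, which appears in the usual estimates, counts each diagram $|S_{1234}|$ times and admits no bound that is uniform in the order.
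\end{rem}

\begin{proof}[Proof of Theorem \ref{t:general}]
We may assume $B(F)<\infty$. Let $F_n=I(f^{[n]})/\sigma_n$ be the normalized truncations of $F$, where $\sigma_n\to1$. Then $F_n\to F$ in $L^2(P)$, and
\begin{equation}\label{e:lim}
B(F_n)\le B(F)/\sigma_n^2,\qquad K(F_n)\le K(F)/\sigma_n^4 .
\end{equation}
Let $u^n,\Psi_n,\Delta_n$ be associated with $F_n$. For a function $\varphi$ such that $\varphi$ and $\varphi'$ are Lipschitz, denote the error of the trapezoidal rule by
\[
R_\varphi(y,b)=\varphi(y+b)-\varphi(y)-\tfrac b2\big(\varphi'(y)+\varphi'(y+b)\big).
\]
Then
\[
D_x\varphi(F_n)=\varphi'(F_n)D_xF_n+\tfrac12D_x[\varphi'(F_n)]\,D_xF_n+R_\varphi(F_n,D_xF_n).
\]
Inserting this into \eqref{e:cov} and using \eqref{e:div}, we obtain
\[
E[F_n\varphi(F_n)]=E[\varphi'(F_n)\Psi_n]+\int E[u^n_xR_\varphi(F_n,D_xF_n)]\,\lambda(dx).
\]
If $\varphi$ is the bounded solution of Stein's equation $\varphi'(y)-y\varphi(y)=h(y)-E[h(N)]$, with $h$ Lipschitz, it follows that
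\begin{equation}\label{e:stein}
|E[h(F_n)]-E[h(N)]|\le\|\varphi'\|_\infty\sqrt{\var(\Psi_n)}+\int E\big[|u^n_x|\,|R_\varphi(F_n,D_xF_n)|\big]\,\lambda(dx).
\end{equation}

\smallskip\noindent{\it Wasserstein distance.} For $h\in{\rm Lip}(1)$ one has $\|\varphi'\|_\infty\le\sqrt{2/\pi}$ and $\|\varphi''\|_\infty\le2$, by \cite[Lemma 2.4]{CGS}. Thus
\[
|R_\varphi(y,b)|=\Big|\int_0^b\big(\tfrac b2-r\big)\varphi''(y+r)\,dr\Big|\le\frac{b^2}2 .
\]
By Lemma \ref{l:key}(c) with $v=u^n$,
\[
d_W(F_n,N)\le\sqrt{2/\pi}\,\sqrt{\var(\Psi_n)}+\tfrac12B(F_n).
\]
We conclude by Lemma \ref{l:key}(a), \eqref{e:BK} and \eqref{e:lim}, since $\sqrt{2/\pi}+\frac12<1.3$ and $\sqrt{2/(3\pi)}+\frac12<0.97$.

\smallskip\noindent{\it Kolmogorov distance.} We use the monotonicity argument of Shao and Zhang \cite{SZ}. Take $h(y)=\varepsilon^{-1}\int_a^{a+\varepsilon}\1\{y\le s\}\,ds$. Then $\varphi$ is an average of Stein solutions for indicators of half-lines. By \cite[Lemma 2.3]{CGS} and the explicit form of these solutions, $|\varphi'|\le1$ and $y\varphi(y)$ is nondecreasing, with oscillation at most $1$. Hence $g(y)=y\varphi(y)-h(y)$ is nondecreasing, with oscillation at most $2$. It is Lipschitz, being equal to $\varphi'-2h$ up to a constant.

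Up to a constant, $\varphi'$ is the difference of the nondecreasing functions $y\varphi(y)$ and $-h(y)$, whose sum is $g$. Therefore
\[
|R_\varphi(y,b)|\le\tfrac12\,b\,\big(g(y+b)-g(y)\big).
\]
Since $F$ is increasing, $u\ge0$, and so $|u^n|\le u^n+2|u^n-u|$. By \eqref{e:div} and Lemma \ref{l:key}(b)--(c), the integral in \eqref{e:stein} is at most
\[
\tfrac12E[g(F_n)\Delta_n]+\|g'\|_\infty B(F_n)\|u^n-u\|\le\tfrac12B(F_n)+\|g'\|_\infty B(F_n)\|F_n-F\|_2 .
\]
Here we used that $\Delta_n$ is centered and that $g$ is within $1$ of a constant. Let $n\to\infty$ and then $\varepsilon\to0$. As $1/\sqrt3+\frac12<1.1$, this gives \eqref{e:dK}.
\end{proof}

\begin{cor}\label{c:any}
If $G\in L^2(P)$ is centered with variance $\sigma^2$, then $d_W(G,\sigma N)\le2\sqrt{B(G)}$.
\end{cor}

\begin{proof}
The distance is at most $2\sigma$. If $\sigma>0$, it is also at most $1.3\,B(G)/\sigma$, by scaling. Take the geometric mean of these two bounds.
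\end{proof}

\subsection{Estimates for positive kernels}

We now identify $K(F)$ with the fourth cumulant. Some care is needed, because the truncations are not known in advance to converge in $L^4(P)$.

\begin{prop}[Fourth moment identity]\label{p:identity}
If $F=I(f)$ is normalized and $f\ge0$, then $K(F)=E[F^4]-3$, whether or not the two sides are finite.
\end{prop}

\begin{proof}
We first show that $E[F^4]=\int(f*f)^2\,dU$. Put $F_n=I(f^{[n]})$. By Fatou's lemma along a subsequence and \eqref{e:product}, $E[F^4]\le\int(f*f)^2\,dU$.

Conversely, suppose that $E[F^4]<\infty$. Let $g\ge0$ be elementary and $G=I(g)$. Then $E[F_mF_nG]=\int(f^{[m]}*f^{[n]})\,g\,dU$. Let $m\to\infty$, using that $F_nG\in L^2(P)$, and then $n\to\infty$, using that $FG\in L^2(P)$. By monotone convergence on the right-hand side,
\[
\int(f*f)\,g\,dU=E[F^2G]\le E[F^4]^{1/2}\Big(\int g^2\,dU\Big)^{1/2}.
\]
Taking the supremum over such $g$ with unit norm gives $\int(f*f)^2\,dU\le E[F^4]$.

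By Lemma \ref{l:diagram}, we conclude that $E[F^4]=\int\Pi_f\,d\bS$. Since $f(\emptyset)=0$, diagrams with an isolated vertex do not contribute. The other disconnected diagrams correspond to the three pairings of $\{1,2,3,4\}$, and each pairing contributes $E[F^2]^2=1$.
\end{proof}

\begin{prop}[Contractions and cumulants]\label{p:compare}
If $F$ is normalized, then
\[
B(F)^2\le K(F)\le9B(F)^2+6B(F).
\]
\end{prop}

\begin{proof}
The first inequality is \eqref{e:BK}. For the second, we may assume $f\ge0$; write $B=B(F)$. A connected graph on four vertices either contains a perfect matching or is a star. By \eqref{e:BK} and symmetry, the connected diagrams containing a given perfect matching contribute $B^2$.

In a star centered at $1$, only $S_{12},S_{13},S_{14}$ are nonempty. Put $m(U)=\sum_{A\sqcup A'=U}f(A)f(A')$, and note that $m(\emptyset)=0$. By \eqref{e:split}, these stars contribute
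\[
\int\Big(\int f(U\cup S)f(S)\,dS\Big)m(U)\,dU\le\int c(U)m(U)\,dU\le B\Big(\int m^2\,dU\Big)^{1/2}.
\]
By Lemma \ref{l:diagram}, $\int m^2\,dU$ is the integral of $\Pi_f$ over the diagrams with $1\not\sim2$ and $3\not\sim4$. The disconnected ones contribute $2$. The connected ones are not stars, so they contain one of the two remaining perfect matchings and contribute at most $2B^2$. Altogether,
\[
K(F)\le3B^2+4B\sqrt{2+2B^2}\le9B^2+6B .\qedhere
\]
\end{proof}

\subsection{Conditions for asymptotic Gaussianity}

\begin{thm}\label{t:main}
Let $F$ and $F_n=I(f^{(n)})$, $n\ge1$, be normalized functionals with nonnegative kernels. Their chaotic expansions may be infinite.
\begin{enumerate}
\item[\rm1.] One has $E[F^4]\ge3$ and
\[
d_W(F,N)\le\sqrt{E[F^4]-3}.
\]
If $F$ is increasing, one also has $d_K(F,N)\le1.1\sqrt{E[F^4]-3}$.

\item[\rm2.] $E[F_n^4]\to3$ if and only if $B(F_n)\to0$. In this case $d_W(F_n,N)\to0$. More generally, $d_W(G_n,\|G_n\|_2N)\to0$ whenever $G_n=I(g^{(n)})$ with $|g^{(n)}|\le f^{(n)}$.

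\item[\rm3.] If the sequence $F_n^4$ is uniformly integrable, the following are equivalent: {\rm(a)} $F_n\to N$ in law; {\rm(b)} $d_W(F_n,N)\to0$; {\rm(c)} $B(F_n)\to0$; {\rm(d)} $E[F_n^4]\to3$.
\end{enumerate}
\end{thm}

\begin{proof}
Point 1 follows from Theorem \ref{t:general} and Proposition \ref{p:identity}. The equivalence in Point 2 follows from Propositions \ref{p:identity} and \ref{p:compare}. The rest of Point 2 follows from Corollary \ref{c:any}, because $B(G_n)\le B(F_n)$. In Point 3 only (a)$\Rightarrow$(d) remains to be proved, and it is a consequence of uniform integrability.
\end{proof}

\begin{rem}
(i) Split the chaotic projections of $F_n$ into $k$ groups, in a way that may depend on $n$, and suppose that the variances of the $k$ partial sums converge. If $E[F_n^4]\to3$, then Point 2 and the Cram\'er-Wold device show that these sums converge jointly to independent Gaussian variables. This extends \cite[Proposition 3.14]{LRP}.

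(ii) Let $F$ be a normalized Poisson variable with parameter $t$, so that $E[F^4]-3=1/t$. It takes values in a lattice of span $t^{-1/2}$. Using the distance to this lattice as a test function gives $d_W(F,N)\ge(\frac14+o(1))t^{-1/2}$ as $t\to\infty$. Hence the exponent in \eqref{e:headline} is optimal, and the best constant lies between $\frac14$ and $0.97$.

(iii) We have not been able to remove the monotonicity assumption from the Kolmogorov bound. Without it, Point 1 and the inequality $d_K(F,N)\le2\sqrt{d_W(F,N)}$ only give the exponent $\frac14$.
\end{rem}

\begin{example}
Let $g\ge0$ be a measurable function of finite sets such that $V=\sum_{S\subset\eta}g(S)$ is square-integrable and nonconstant. Thus $V$ is a possibly infinite sum of nonnegative $U$-statistics in the sense of \cite{RS}. It is increasing, and its kernel is $f(S)=\int g(S\cup T)\,dT\ge0$. Both bounds of Point 1 therefore apply to its normalization. For instance, consider a random geometric graph on a window of finite measure, with an arbitrary connection rule. Then $V$ may be the total number of cliques of all sizes, or the number of copies of a graph whose size grows with the intensity. Neither case is covered by \cite[Theorem 3.12]{LRP}.
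\end{example}

\section{The role of the assumptions}\label{s:sharp}

Throughout this section $\mu(Z)=\infty$. We denote by $H_n$ the monic Hermite polynomials, so that $e^{xz-z^2/2}=\sum_nH_n(x)z^n/n!$, and by $\gamma_m$ the standard Gaussian measure on $\R^m$.

\subsection{Uniform integrability}

In the first chaos, the Lindeberg-Feller theorem says that every normalized sequence satisfying a CLT is $L^2$-close to a sequence with vanishing fourth cumulants. The next theorem shows that the corresponding strengthening of Theorem \ref{t:main} is false.

\begin{thm}\label{t:dense}
\begin{enumerate}
\item[\rm(i)] Every law on $\R$ with mean $0$ and variance $1$ is the limit in distribution of normalized functionals with nonnegative elementary kernels.

\item[\rm(ii)] There are normalized $F_n$ with nonnegative elementary kernels such that $F_n\to N$ in law, while no centered sequence $G_n$, with kernels of any signs, satisfies both $\|F_n-G_n\|_2\to0$ and $B(G_n)\to0$.
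\end{enumerate}
\end{thm}

Point (i) contrasts with the case of a fixed Gaussian chaos, where nonnegativity does restrict the limits \cite[Section 8]{Assaad}. As in classical counterexamples for positive Fourier coefficients (see \cite{Shapiro}), the positivity will be paid for by a peak, here one of small $L^2$-norm.

The construction is carried out with Gaussian variables and then transferred to $\eta$. Let $\xi\sim\gamma_m$. We call $y(\xi)\in L^2$ {\it positive} if its coefficients in the product Hermite basis are nonnegative. Equivalently, the entire function $\hat y(z)=E[y(\xi+z)]$ has nonnegative Taylor coefficients. Products of positive functions of disjoint sets of coordinates are positive.

A {\it splitting} of $\xi$ is a finite array $\zeta=(\zeta_{ij})$ of independent standard Gaussian variables such that $\xi_i=\sum_ja_{ij}\zeta_{ij}$, with $a_{ij}>0$. The criterion on $\hat y$ shows that a positive function of $\xi$ is a positive function of $\zeta$.

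Finitely many splittings $\zeta^1,\dots,\zeta^R$ can be realized so that they have a common splitting and are conditionally independent given $\xi$. It suffices to see this for $m=1$. Let $a^r_j$ be the coefficients of $\zeta^r$, take independent standard Gaussian variables $\theta_{j_1\dots j_R}$, and put
\[
\xi=\sum_{j_1,\dots,j_R}\Big(\prod_sa^s_{j_s}\Big)\theta_{j_1\dots j_R},\qquad\zeta^r_j=\sum_{j_1,\dots,j_R:\ j_r=j}\Big(\prod_{s\ne r}a^s_{j_s}\Big)\theta_{j_1\dots j_R}.
\]
For $r\ne s$ one has $E[\zeta^r_j\zeta^s_k]=a^r_ja^s_k=E[\zeta^r_j\xi]\,E[\zeta^s_k\xi]$, which gives the conditional independence.

\begin{lemma}\label{l:squares}
For every nonnegative $V\in L^1(\gamma_m)$ and every $\delta>0$, there are positive polynomials $Y_1,\dots,Y_R$ of a splitting of $\xi$ such that $E\big|\sum_rY_r^2-V(\xi)\big|<\delta$.
\end{lemma}

\begin{proof}
Let $\mathscr A_m$ be the closure in total variation of the laws of $\xi$ under $Y^2dP$, where $Y$ is a positive function of a splitting and $E[Y^2]=1$. The density of such a law with respect to $\gamma_m$ is $E[Y^2\,|\,\xi]$. Note that changing $Y$ slightly in $L^2$ changes this law slightly in total variation.

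\smallskip\noindent{\it Step 1: for fixed $\varepsilon\in(0,1)$, the distance from $\NN(t,\varepsilon^2)$ to $\mathscr A_1$ tends to $0$ as $t\to+\infty$.} Let $y(x)=C\exp\big(\frac{x^2}4-\frac{(x-t)^2}{4\varepsilon^2}\big)$, with $C>0$ such that $y^2\gamma_1=\NN(t,\varepsilon^2)$. A Gaussian integration gives
\[
\hat y(z)=C'e^{\beta z-\rho z^2/2}=C'\sum_n\rho^{n/2}H_n(\beta/\sqrt\rho)\frac{z^n}{n!},\qquad\beta=\frac t{1+\varepsilon^2},\quad\rho=\frac{1-\varepsilon^2}{1+\varepsilon^2},
\]
with $C'>0$. The zeros of $H_n$ lie in $[-2\sqrt n,2\sqrt n]$. So the $n$th Hermite coefficient of $y$ is nonnegative for
\[
n\le n_t:=\frac{\beta^2}{4\rho}=\frac{t^2}{4(1-\varepsilon^4)} .
\]
Let $\mathcal L=x\partial_x-\partial_x^2$, so that $\mathcal LH_n=nH_n$. With $\kappa=(\varepsilon^{-2}-1)/2$, one computes
\[
\frac{\mathcal Ly}{y}=\frac{t^2}4+\frac t2(x-t)+\kappa-\kappa(1+\kappa)(x-t)^2 .
\]
Hence $\|(\mathcal L-t^2/4)y\|^2_{L^2(\gamma_1)}=O(t^2)$. Since $n_t-t^2/4$ is of order $t^2$, the part of $y$ of degree larger than $n_t$ has squared norm $O(t^{-2})$. Remove this part and normalize.

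\smallskip\noindent{\it Step 2: $\NN(-2s,1)\in\mathscr A_1$ for every $s>0$.} Let $p\ge3$ be an integer and $\omega=e^{2\pi i/p}$. Split $\xi=e\cdot\zeta$, where $\zeta\in\R^{p-1}$ and $e=(1,\dots,1)/\sqrt{p-1}$. For $h\in\mathbb C^{p-1}$ put $\mathcal E(h)=\exp(h\cdot\zeta-h\cdot h/2)$, the dot product being bilinear. The transform of $\mathcal E(h)$ is $e^{h\cdot z}$, and $E[\mathcal E(h)\overline{\mathcal E(h')}]=e^{h\cdot\overline{h'}}$. Define
\[
h_a=s\sqrt{p-1}\,(\omega^{aj})_{1\le j\le p-1},\qquad k=s^2(p-1)^2,\qquad Y=\frac{e^{-k/2}}{\sqrt p}\sum_{a=0}^{p-1}\mathcal E(h_a).
\]
The coefficient of $z^\alpha$ in the transform of $Y$ is a positive multiple of $\sum_a\omega^{a\sum_jj\alpha_j}\in\{0,p\}$. So $Y$ is real and positive.

We have $h_a\cdot\overline{h_a}=k$, and $h_a\cdot\overline{h_b}=-s^2(p-1)$ for $a\ne b$. Therefore $E[Y^2]\to1$ as $p\to\infty$, and the term $a=0$ of $Y$ has squared norm $1/p$. For $a\ne0$ we have $h_a\cdot e=-s$. Thus $\mathcal E(h_a)=e^{-s\xi-s^2/2}\mathcal E(h_a+se)$, and the last factor is independent of $\xi$. It follows that $Y$ is within $p^{-1/2}$ in $L^2$ of a variable $e^{-s\xi}Y'$, with $Y'$ real and independent of $\xi$. Under the probability proportional to $e^{-2s\xi}Y'^2dP$, the law of $\xi$ is $\NN(-2s,1)$. Let $p\to\infty$.

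\smallskip\noindent{\it Step 3: $\NN(b,\varepsilon^2{\rm Id})\in\mathscr A_m$ for all $b\in\R^m$ and $\varepsilon\in(0,1)$.} By taking products, we may assume $m=1$. Split $\xi=a'\xi'+a''\xi''$ with $a''=\varepsilon/2$. Choose $\varepsilon'\in(0,1)$ such that $(a'\varepsilon')^2+a''^2=\varepsilon^2$. Apply Step 1 to $\xi'$, with $\varepsilon'$ and a large $t$. Apply Step 2 to $\xi''$, with $s>0$ determined by $a't-2a''s=b$. Under the product of the two weights, $\xi'$ and $\xi''$ are independent, so the law of $\xi$ is close to $\NN(b,\varepsilon^2)$.

\smallskip\noindent{\it Step 4.} The measure $V\gamma_m$ is a limit in total variation of finite nonnegative combinations of the laws in Step 3. So there are positive functions $Y^{(1)},\dots,Y^{(l)}$, each of its own splitting, such that $\sum_iE[(Y^{(i)})^2\,|\,\xi]$ is within $\delta/2$ of $V(\xi)$ in $L^1$. By truncating their Hermite expansions, we may take them to be polynomials. On a common splitting, take $M$ conditionally independent copies of each $Y^{(i)}$, and divide them by $\sqrt M$. By the conditional law of large numbers, the sum of their squares approaches $\sum_iE[(Y^{(i)})^2\,|\,\xi]$ in $L^1$ as $M\to\infty$.
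\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dense}]
We begin with the transfer to $\eta$. Let $A_j$ be disjoint sets of measure $t$, and put $x_j=(\eta(A_j)-t)/\sqrt t$. By \eqref{e:product}, $t^{-n/2}I_n(\1_{A_j}^{\otimes n})=P_n(x_j)$, where $P_0=1$, $P_1(x)=x$ and
\[
P_{n+1}(x)=(x-n/\sqrt t)P_n(x)-nP_{n-1}(x).
\]
Thus $P_n\to H_n$ as $t\to\infty$. In a centered positive polynomial, replace each $H_n(\zeta_j)$ by $P_n(x_j)$. The result is a centered Poisson functional with the same variance and a nonnegative elementary kernel. As $t\to\infty$ it converges in law to the original polynomial, jointly for any finite family of polynomials.

\smallskip\noindent(i) Let $\mathscr K$ be the closure, in the quadratic Wasserstein distance $W_2$, of the laws of centered positive polynomials. By the transfer, followed by a normalization, it suffices to show that $\mathscr K$ contains every centered law with finite variance.

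Let $\sigma\ge0$ be bounded and Lipschitz. We claim that if the law of $X$ is in $\mathscr K$, then so is the law of $X+\sigma(X)N$, with $N$ independent of $X$. This operation is $W_2$-continuous, so we may assume that $X$ is a centered positive polynomial of $\xi$. Apply Lemma \ref{l:squares} with $V(\xi)=\sigma(X)^2$, and let $N_1,\dots,N_R$ be new independent standard Gaussian variables. Then $X+\sum_rY_rN_r$ is a centered positive polynomial, with the same law as $X+(\sum_rY_r^2)^{1/2}N$. Since $(\sqrt a-\sqrt b)^2\le|a-b|$, this law is within $\sqrt\delta$ of the required one. The claim follows.

We now use the martingale of Bass \cite{Bass}. Let $W$ be a Brownian motion. Let $\phi$ be smooth, with bounded derivatives of all positive orders, $\inf\phi'>0$ and $E[\phi(W_1)]=0$. Put $\phi_t(x)=E[\phi(x+W_{1-t})]$. Then $M_t=\phi_t(W_t)$ solves $dM_t=\sigma(t,M_t)\,dW_t$ with $M_0=0$, where $\sigma(t,\cdot)=\phi_t'\circ\phi_t^{-1}$ is positive, bounded and Lipschitz in both variables. By the claim, the laws of the Euler approximations of $M_1$ belong to $\mathscr K$. These approximations converge in $L^2$, so the law of $\phi(W_1)$ is in $\mathscr K$.

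Finally, every centered law with finite variance is the law of $\psi(W_1)$ for a nondecreasing $\psi\in L^2(\gamma_1)$. Such a $\psi$ is an $L^2(\gamma_1)$-limit of functions $\phi$ as above: truncate, mollify, add a small multiple of $x$, and recenter.

\smallskip\noindent(ii) Apply Lemma \ref{l:squares}, with $m=1$, to $\1\{\xi>0\}$ and to $\1\{\xi\le0\}$. Call the resulting polynomials $Y_r$ and $Y_r'$, and realize them on a common splitting. With new independent standard Gaussian variables $N_r,N_r'$, as $\delta\to0$,
\[
\Big(\sum_rY_rN_r,\ \sum_rY_r'N_r'\Big)\longrightarrow\big(\1\{\xi>0\}N,\ \1\{\xi\le0\}N'\big)
\]
in law and with second moments, where $\xi,N,N'$ are independent. The transfer gives pairs $(Q_n,Q_n')$ of Poisson functionals with nonnegative elementary kernels and the same limit. We scale them so that $F_n=Q_n+Q_n'$ is normalized. Then $F_n\to N$ in law.

Let $C_n$ be the complement of the sets $A_j$ that correspond to the $N_r'$. Conditioning on the restriction of $\eta$ to $C_n$ multiplies kernels by $\1\{S\subset C_n\}$. It therefore maps $F_n$ to $Q_n$, and it does not increase $B$. Suppose that $G_n$ is as in the statement, and let $G_n'$ be its conditional expectation. Then $\|G_n'-Q_n\|_2\to0$ and $B(G_n')\to0$. By Corollary \ref{c:any}, $Q_n$ converges in law to $\NN(0,\frac12)$. This is a contradiction, since the limit of $Q_n$ has an atom at $0$.
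\end{proof}

\subsection{The sign of the kernels}

On the Gaussian space, the fourth moment theorem holds on the sum of the first two chaoses, for kernels of any signs \cite{BKS}. On the Poisson space it fails there, even if each kernel has a constant sign and more moments are prescribed.

\begin{prop}\label{p:sign}
For every $M\ge4$ there is an elementary $F=I_1(f_1)+I_2(f_2)$, with $f_1\ge0\ge f_2$, such that $E[F^m]=E[N^m]$ for $m=1,\dots,M$. This $F$ is not Gaussian.
\end{prop}

\begin{proof}
Let $\mathscr V$ be the class of nonzero elementary variables $I_1(f_1)+I_2(f_2)$ with $f_1\ge0\ge f_2$. Each of them has an atom, because it is constant when $\eta$ has no point in a certain set of finite measure. The class of their laws is stable under multiplication by positive numbers and under independent sums. Write $\chi_m$ for the $m$th cumulant. Then
\[
\Sigma=\{(\chi_3(X),\dots,\chi_M(X)):X\in\mathscr V\}\subset\R^{M-2}
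\]
is stable under addition, and it suffices to prove that $0\in\Sigma$. Let $P$ be a centered Poisson variable with parameter $1$, so that $\chi_m(P)=1$ for $m\ge2$.

We first show that each $\chi_m$, $m\ge3$, also takes negative values on $\mathscr V$. Choose $x>0$ with $H_m(x)<0$. Let $G\sim\NN(0,\sigma^2)$ be independent of $P$, and put $X=G+\big(x-\frac G{2\sigma^2}\big)P$. As formal power series in $t$,
\[
E[e^{tX}]=e^{\sigma^2t^2/2}\,E\Big[\exp\Big(\big(tx-\tfrac{t^2}2\big)P+\frac{t^2P^2}{8\sigma^2}\Big)\Big].
\]
As $\sigma\to\infty$, the logarithm of the last factor tends coefficientwise to $e^{tx-t^2/2}-1-(tx-t^2/2)$. Hence $\chi_m(X)\to H_m(x)<0$. Fix a large $\sigma$, and replace $G$ by $\sigma$ times a normalized Poisson variable with a large parameter. This gives an element of $\mathscr V$ with $\chi_m<0$.

It follows that the convex cone generated by $\Sigma$ is $\R^{M-2}$. Otherwise some nonzero form $\sum_mc_m\chi_m$ would be nonnegative on $\mathscr V$. Take the largest $m$ with $c_m\ne0$, and $X\in\mathscr V$ with $c_m\chi_m(X)<0$. Evaluating the form at $aX$ for large $a$ gives a contradiction.

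Moreover, $\Sigma$ contains an open ball $\mathcal B$, say with center $y$. Indeed, for independent copies $P_j$ of $P$, the cumulants of $\sum_{j=1}^{M-2}a_jP_j$ are $\sum_ja_j^m$, and the Jacobian of this map does not vanish at distinct positive $a_j$. Write $-y=\sum_i\alpha_iv_i$, with $\alpha_i\ge0$ and $v_i\in\Sigma$. The vector $v=\sum_i\lfloor n\alpha_i\rfloor v_i$ belongs to $\Sigma\cup\{0\}$ and stays at a bounded distance from $-ny$. For large $n$ we thus have $-v\in n\mathcal B=\mathcal B+\dots+\mathcal B\subset\Sigma$, and so $0\in\Sigma$.
\end{proof}

\end{document}
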